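\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\der}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\om}{\omega}

\begin{document}

\title{A short proof of the flatness theorem\\ for marked contact Engel structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{marked contact Engel structure} is a choice of one point in each twisted cubic of the $\mathrm{G}_2$-invariant contact geometry in dimension five. Manno, Nurowski and Sagerschnig found seven functions $J,L,M,P,Q,R,S$ whose successive vanishing is an invariant property of such a structure. They proved that all seven vanish exactly for the flat model, and that its symmetry algebra is the parabolic subalgebra $\p_1$. We give a short proof of this theorem which does not use Cartan's equivalence method. The invariance is read off from one degenerate conformal metric, and the flatness follows from a dimension count and a dilation.
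\end{abstract}

\section{Introduction}

Equip $\R^5$ with the coframe
\begin{equation}\label{alpha}
\alpha^0=\der x^0+x^1\der x^4-3x^2\der x^3,\qquad \alpha^i=\der x^i\quad (i=1,2,3,4),
\end{equation}
and let $(X_0,\dots,X_4)$ be the dual frame. In the contact distribution $\Cc=\ker\alpha^0$, the vectors
\[
u^3X_1+u^2vX_2+uv^2X_3+v^3X_4
\]
define a bundle of twisted cubics $\gamma\subset\mathbb{P}(\Cc)$. A $5$-manifold with a pair $(\Cc,\gamma)$ locally equivalent to this one is a \emph{contact Engel structure}. By the work of Cartan and Engel from 1893 \cite{cartan,engel}, its local infinitesimal symmetries form the $14$-dimensional Lie algebra $\g$ of the split group $\mathrm{G}_2$.

A section $\sigma$ of $\gamma$ is called a \emph{marking}, and $(\Cc,\gamma,\sigma)$ is then a \emph{marked contact Engel structure}. It is \emph{flat} if it is locally equivalent to the marking $\sigma_0=[X_4]$ of $\R^5$. The question addressed here is how to recognize the flat markings.

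\subsection{Context and motivation}

These structures were introduced by Manno, Nurowski and Sagerschnig, whose main theorem \cite[Theorem 1]{MNS} answers the question in terms of seven functions $J,L,M,P,Q,R,S$. Their proof, the only one we know of, works on the $13$-dimensional bundle of adapted coframes. It normalizes four group parameters, solves for four connection forms and four auxiliary variables, and verifies the nine Maurer--Cartan equations of $\p_1$. The invariant conditions appear as obstructions along the way.

Our proof stays on the $5$-manifold. A marking has an osculating flag $\ell\subset\D\subset\Hh\subset\Cc$, and when $\D$ is integrable it also has a degenerate conformal metric $[g]$. Each condition in the following table has the stated meaning, provided that those above it hold.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$J=0$ & $\D$ is integrable\\ \hline
$L=0$ & $\D$ consists of Cauchy characteristics of its $g$-orthogonal $\D^{\perp}$\\ \hline
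$M=0$ & $\D^{\perp}$ is integrable\\ \hline
$P=0$ & $g$ has rank three\\ \hline
$Q=0$ & the shear of $g$ vanishes on $\Hh\times\Hh$\\ \hline
$R=0$ & the shear of $g$ vanishes on $\Hh\times\Cc$\\ \hline
$S=0$ & the shear of $g$ vanishes\\ \hline
\end{tabular}
\end{center}
For flatness we do not construct a flat coframe. A solution of the seven equations is determined by five numbers, and the $\mathrm{G}_2$-translates of $\sigma_0$ already form a family of $14-9=5$ parameters. They therefore account for all small solutions, and a dilation makes any solution small.

Several ingredients have precedents. The structure equations and the seven functions are those of \cite{MNS}. The first three rows of the table appear in \cite[Section 4]{MNS}, with the derived distribution of $\Hh$ in place of $\D^\perp$, and our forms $\eta^i$ appear in \cite[Section 3.5]{MNS}. The metric $g$ comes from the conformal structure of the flat $(2,3,5)$ distribution \cite{nurowski}, whose relation to $M-P$ is remarked on in \cite[Section 5.3]{MNS}. Maximality of $\p_1$ is used to identify symmetry algebras in \cite[Sections 5.4 and 6.1]{MNS}. Our use of the shear was suggested by the classical fact that shear-free null hypersurfaces in flat conformal space are light cones, see \cite{AG}. Prolongation to a closed system and rescaling are standard techniques. What we add is the characterization of $[g]$ in Lemma \ref{metric}, the identification of $Q,R,S$ with its shear, and the dimension count.

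The proof uses no result of \cite{MNS}, \cite{nurowski} or \cite{AG}. It relies only on the classical facts about the \emph{unmarked} structure listed in Section \ref{classical}.

\subsection{Structure and main result of the article}

Section \ref{sec:setup} defines the seven functions and states the theorem (Theorem \ref{main}). Section \ref{sec:inv} proves the invariance of the seven conditions. Section \ref{sec:flat} proves the characterization of the flat model and determines its symmetry algebra. The classification of homogeneous models and the Kerr theorem in \cite{MNS} are separate results, which we do not discuss.

\subsection{Conventions and Notation}

Everything is smooth and local, and a condition such as $J=0$ is an identity on the open set under consideration. Juxtaposition of $1$-forms is the symmetric product, $\beta\beta'=\frac12(\beta\otimes\beta'+\beta'\otimes\beta)$. The frame dual to a coframe $(\om^0,\dots,\om^4)$ is $(\xi_0,\dots,\xi_4)$, and we abbreviate $\xi_i(f)$ to $f_i$ for the functions $f=a,b,c,h,J$ introduced below. The sign $\equiv$ means equality modulo $\om^0$, that is, after restriction to $\Cc$.

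\section{Marked contact Engel structures}\label{sec:setup}

\subsection{The contact Engel structure and $\mathrm{G}_2$}\label{classical}

Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be the contact grading. Here $\g_-=\g_{-2}\oplus\g_{-1}$ is the $5$-dimensional Heisenberg algebra, $\g_0\cong\mathfrak{gl}(2,\R)$, and $\p_2=\g_0\oplus\g_1\oplus\g_2$. We use the following facts; see \cite{cartan,engel}, and \cite{yamaguchi,book,the} for modern accounts.
\begin{itemize}
\item[(E1)] The structure $(\R^5,\Cc,\gamma)$ is the restriction of a $\mathrm{G}_2$-invariant structure on $\mathrm{G}_2/\mathrm{P}_2$ to the open orbit of $\exp\g_-$. On each connected open set its infinitesimal symmetries are exactly the vector fields of this analytic action. The fields in $\g_-$ preserve the coframe \eqref{alpha}, and those in $\g_0$ act on $(\alpha^1,\dots,\alpha^4)$ by the constant matrices of the irreducible representation $\bigodot^3\R^2$.
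\item[(E2)] If $\mathfrak{b}\subset\g_0$ is a Borel subalgebra, then $\g_-\oplus\mathfrak{b}$ is a Borel subalgebra of $\g$, of dimension $8$. Exactly three subalgebras contain it strictly: $\g$ itself, $\g_-\oplus\g_0$, and a conjugate of $\p_1$. Here $\p_1$ is the $9$-dimensional stabilizer of a null line in the representation $\R^{3,4}$.
\end{itemize}

\subsection{Adapted coframes and structure equations}

Write $\ell\subset\Cc$ for the line field given by a marking $\sigma$. A coframe $\om=(\om^0,\dots,\om^4)$ is \emph{adapted} if $\Cc=\ker\om^0$, the cubic $\gamma$ consists of the points $[u^3\xi_1+u^2v\xi_2+uv^2\xi_3+v^3\xi_4]$, and $\ell=\R\xi_4$. The linear maps preserving a twisted cubic form the irreducible $\mathrm{GL}(2,\R)$, see \cite{harris}. Hence the coframes adapted to the same structure as $\om$ are the coframes $A\om$, where $A$ takes values in the group $\mathbf{S}$ of matrices
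\begin{equation}\label{group}
\begin{pmatrix}
s_0&0&0&0&0\\
s_1&s_5^3&0&0&0\\
s_2&s_5^2s_7&s_5^2s_8&0&0\\
s_3&s_5s_7^2&2s_5s_7s_8&s_5s_8^2&0\\
s_4&s_7^3&3s_7^2s_8&3s_7s_8^2&s_8^3
\end{pmatrix},\qquad s_0s_5s_8\neq0 .
\end{equation}
In particular, the distributions $\D=\ker(\om^0,\om^1,\om^2)$ and $\Hh=\ker(\om^0,\om^1)$ do not depend on the adapted coframe.

Locally we can choose the coordinates so that $\alpha^4\ne0$ on $\ell$. Then $\sigma=[-t^3X_1+t^2X_2-tX_3+X_4]$ for a function $t$, and an adapted coframe is
\begin{equation}\label{omegat}
\om_t=\big(\alpha^0,\ \ \alpha^1+3t\alpha^2+3t^2\alpha^3+t^3\alpha^4,\ \ \alpha^2+2t\alpha^3+t^2\alpha^4,\ \ \alpha^3+t\alpha^4,\ \ \alpha^4\big).
\end{equation}
With $\tau=\der t$, it satisfies
\begin{equation}\label{structure}
\der\om^0=\om^1\wedge\om^4-3\om^2\wedge\om^3,\quad
\der\om^1=3\tau\wedge\om^2,\quad
\der\om^2=2\tau\wedge\om^3,\quad
\der\om^3=\tau\wedge\om^4,\quad
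\der\om^4=0 .
\end{equation}

\begin{definition}\label{functions}
An adapted coframe is \emph{admissible} if it satisfies \eqref{structure} for some $1$-form $\tau$, which is then unique. For such a coframe we write
\[
\tau=e\om^0+c\om^1-b\om^2+a\om^3-J\om^4
\]
and we put $h=a_1$ and
\[
L=a_3,\quad M=a_2+3e+3ac,\quad P=a_2-e+b^2-ac,\quad Q=2h-b_2-3bc,\quad R=b_1-2c^2,\quad S=c_1 .
\]
\end{definition}

\begin{lemma}\label{normal}
Near any point, an admissible coframe equals $\om_t$ in suitable coordinates centred at that point, with $t(0)=0$. Moreover $e=\frac14(b^2-4ac+M-P)$, and
\begin{equation}\label{abc}
\begin{aligned}
\der a&\equiv h\,\om^1+\tfrac14(-3b^2+M+3P)\om^2+L\om^3+(a^2-2bJ-J_3)\om^4,\\
\der b&\equiv (2c^2+R)\om^1+(2h-3bc-Q)\om^2+\tfrac12(-b^2+M-3P)\om^3+(ab-3cJ+J_2)\om^4,\\
\der c&\equiv S\om^1+(c^2-R)\om^2+(h-2bc)\om^3+\tfrac14(b^2-4J_1+M-P)\om^4 .
\end{aligned}
\end{equation}
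\end{lemma}

\begin{proof}
Differentiating \eqref{structure} gives $\der\tau\wedge\om^i=0$ for $i=2,3,4$. So $\der\tau=0$, and $\tau=\der t$ with $t=0$ at the given point. Define a coframe $\alpha$ by solving $\om=\om_t$ in \eqref{omegat}. Then \eqref{structure} says that $\alpha^1,\dots,\alpha^4$ are closed and $\der\alpha^0=\alpha^1\wedge\alpha^4-3\alpha^2\wedge\alpha^3$. The Poincar\'e lemma gives centred coordinates as in \eqref{alpha}.

The formula for $e$ and six of the coefficients in \eqref{abc} restate Definition \ref{functions}. The other six come from the components of $\der\tau\equiv0$, which are
\begin{gather*}
c_2=3c^2-b_1,\qquad c_3=a_1-2bc,\qquad c_4=e+ac-J_1,\\
b_3=3e+3ac-2b^2-a_2,\qquad b_4=ab-3cJ+J_2,\qquad a_4=a^2-2bJ-J_3 .\qedhere
\end{gather*}
\end{proof}

With this value of $e$, equations \eqref{structure} and \eqref{abc} are the ones that define $J,L,M,P,Q,R,S$ in \cite[Section 3.2]{MNS}. So our functions agree with theirs.

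\subsection{The main theorem}

\begin{theorem}[Manno--Nurowski--Sagerschnig]\label{main}
Let $\om$ be an admissible coframe of a marked contact Engel structure on $\Uu$.
\begin{enumerate}
\item Let $\hat\om=A\cdot\phi^*\om$ be another admissible coframe, where $\phi:\Uu\to\Uu$ is a diffeomorphism and $A:\Uu\to\mathbf{S}$. For each $n=1,\dots,7$, the first $n$ of the functions $J,L,M,P,Q,R,S$ vanish if and only if the first $n$ of the functions $\hat J,\hat L,\hat M,\hat P,\hat Q,\hat R,\hat S$ vanish.
\item The structure is flat if and only if
\begin{equation}\label{all}
J=L=M=P=Q=R=S=0 .
\end{equation}
Its algebra of infinitesimal symmetries is then $9$-dimensional and isomorphic to $\p_1$.
\end{enumerate}
\end{theorem}

\section{The invariant conditions via a conformal metric}\label{sec:inv}

In this section we prove part 1. The coframe $\phi^*\om$ is admissible, and its functions are the pullbacks of those of $\om$. So we may assume that $\hat\om=A\om$, and it suffices to describe each condition without reference to the coframe.

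Modulo $\om^0,\om^1,\om^2$, the forms $\der\om^0$ and $\der\om^1$ vanish and $\der\om^2$ equals $2J\om^3\wedge\om^4$. Thus $J=0$ if and only if $\D$ is integrable. This is the case $n=1$, and \emph{we assume $J=0$ for the rest of the section}.

\subsection{The conformal metric}

Define the symmetric tensor
\begin{equation}\label{g}
g=\om^1\om^3-(\om^2)^2-\om^0\tau .
\end{equation}
We shall use the fact that $\Lie_{fY}g=f\Lie_Yg$ for any function $f$ and any vector field $Y$ in the kernel of $g$.

\begin{lemma}\label{metric}
The field $\xi_4$ lies in the kernel of $g$, and $\Lie_{\xi_4}g=0$. Up to a nowhere vanishing factor, $g$ does not depend on the admissible coframe.
\end{lemma}

\begin{proof}
Since $\tau(\xi_4)=0$, we have $g(\xi_4,\cdot)=0$. By \eqref{structure} and $\der\tau=0$,
\[
\Lie_{\xi_4}\om^0=-\om^1,\qquad \Lie_{\xi_4}\om^3=-\tau,\qquad \Lie_{\xi_4}\om^1=\Lie_{\xi_4}\om^2=\Lie_{\xi_4}\tau=0 .
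\]
Hence $\Lie_{\xi_4}g=-\om^1\tau+\om^1\tau=0$. As $\hat\xi_4$ is proportional to $\xi_4$, we also have $\Lie_{\xi_4}\hat g=0$.

By \eqref{group}, $\hat g\equiv\lambda g$ with $\lambda=s_5^4s_8^2$. So $\hat g=\lambda g+\om^0\beta$ for a $1$-form $\beta$, and
\[
0=\Lie_{\xi_4}\hat g=\xi_4(\lambda)\,g-\om^1\beta+\om^0\Lie_{\xi_4}\beta .
\]
Evaluating on $(\xi_2,\xi_2)$ gives $\xi_4(\lambda)=0$. Then $\om^1\beta\equiv0$, so $\beta=f\om^0$ for a function $f$. The equation now reads $-2f\om^0\om^1+\xi_4(f)(\om^0)^2=0$, and therefore $f=0$.
\end{proof}

\subsection{The conditions on $L$, $M$ and $P$}

Put $\eta^1=\om^1-a\om^0$, $\eta^2=\om^2-\frac b2\om^0$ and $\eta^3=\om^3-c\om^0$. Completing the square in \eqref{g} gives
\begin{equation}\label{square}
g=\eta^1\eta^3-(\eta^2)^2-\tfrac14(M-P)(\om^0)^2 .
\end{equation}
The $g$-orthogonal of $\D$ is therefore $\D^\perp=\ker\eta^1$. By Lemma \ref{metric} this distribution does not depend on the coframe, and neither does the restriction of $\der\eta^1$ to it, up to a nonzero factor. On $\D^\perp$ the forms $\om^0,\om^2,\om^3,\om^4$ are independent and $\om^1=a\om^0$. There, using $a_4=a^2$, we find
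\[
\der\eta^1=3\tau\wedge\om^2+\om^0\wedge\der a-a\,\der\om^0
=\om^0\wedge\big((a_2+3e+3ac)\om^2+a_3\om^3\big)=\om^0\wedge(M\om^2+L\om^3).
\]
So $L=0$ means that $\D$ lies in the kernel of this $2$-form, and $L=M=0$ means that the $2$-form vanishes. When $M=0$, equation \eqref{square} shows that $P=0$ if and only if $g$ has rank three. This proves the cases $n=2,3,4$.

\subsection{The shear and the conditions on $Q$, $R$ and $S$}

Suppose now that $J=L=M=P=0$, so that $e=\frac14b^2-ac$. By \eqref{square}, the kernel of $g$ is spanned by $\xi_4$ and
\[
N=\xi_0+a\xi_1+\tfrac b2\xi_2+c\xi_3 .
\]

\begin{lemma}\label{shear}
Define the \emph{shear} to be the symmetric form $\Sigma=Q(\om^2)^2-2R\,\om^1\om^2+S(\om^1)^2$ on $\Cc$. Then
\begin{equation}\label{LNg}
\Lie_Ng\equiv2(h-bc)\,g+\Sigma .
\end{equation}
Up to a nowhere vanishing factor, $\Sigma$ does not depend on the admissible coframe.
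\end{lemma}

\begin{proof}
We have $\tau(N)=-e$, so Cartan's formula and \eqref{structure} give
\begin{align*}
\Lie_N\om^0&=3c\om^2-\tfrac32b\om^3+a\om^4,& \Lie_N\om^1&=\der a-3e\om^2-\tfrac32b\tau,\\
\Lie_N\om^2&=\tfrac12\der b-2e\om^3-2c\tau,& \Lie_N\om^3&=\der c-e\om^4 .
\end{align*}
Hence
\[
\Lie_Ng\equiv\om^3\der a-\om^2\der b+\om^1\der c+e(\om^2\om^3-\om^1\om^4)+(c\om^1-b\om^2+a\om^3)(c\om^2-a\om^4).
\]
Insert \eqref{abc}. The terms in $\om^2\om^3$ and all terms containing $\om^4$ cancel, and what remains is \eqref{LNg}.

For a second coframe, Lemma \ref{metric} gives $\hat g=\lambda g$. So $\hat N=uN+v\xi_4$, where $u\neq0$ because $\hat N$ is transverse to $\Cc$. It follows that $\Lie_{\hat N}\hat g=\lambda u\Lie_Ng+\hat N(\lambda)g$, so $\hat\Sigma-\lambda u\Sigma$ is a multiple of $g|_{\Cc}$. The field $\xi_3\in\D$ lies in the kernels of $\Sigma$ and $\hat\Sigma$, whereas $g(\xi_3,\xi_1)=\frac12$. Therefore $\hat\Sigma=\lambda u\Sigma$.
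\end{proof}

The conditions $Q=0$, $Q=R=0$ and $Q=R=S=0$ say that $\Sigma$ vanishes on $\Hh\times\Hh$, on $\Hh\times\Cc$ and on $\Cc\times\Cc$, respectively. This proves the cases $n=5,6,7$ and completes the proof of part 1. \qed

\section{The flat model via a dimension count}\label{sec:flat}

In this section we prove part 2. The coframe \eqref{alpha} is admissible for $\sigma_0$, with $\tau=0$. By part 1, every admissible coframe of a flat structure therefore satisfies \eqref{all}. It remains to prove the converse and to find the symmetry algebra.

Call a function $t$ on a ball about $0\in\R^5$ a \emph{solution} if $\om_t$ satisfies \eqref{all}. To a solution we attach the $\R^5$-valued function
\[
w=w[t]=(t,a,b,c,h).
\]

\subsection{Solutions depend on at most five constants}

\begin{lemma}\label{finite}
There are polynomial maps $F_0,\dots,F_4:\R^5\to\R^5$ such that every solution satisfies
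\begin{equation}\label{closed}
\der w=\sum_{i=0}^4F_i(w)\,\alpha^i .
\end{equation}
In particular, two solutions with the same value $w(0)$ agree near $0$.
\end{lemma}

\begin{proof}
The equation $\der t=\tau$ and \eqref{abc} express the derivatives of $t,a,b,c$ along $\xi_1,\dots,\xi_4$ as polynomials in $w$. For $h$ we use its two expressions $h=a_1=c_3+2bc$ and the brackets
\[
[\xi_2,\xi_1]=3c\,\xi_1,\qquad[\xi_3,\xi_1]=2c\,\xi_2,\qquad[\xi_4,\xi_3]=a\,\xi_3,
\]
which follow from \eqref{structure}. Applying the first two to $a$ and the last two to $c$ gives
\[
h_2=\xi_1(a_2)+3ch,\quad h_3=\xi_1(a_3)+2ca_2,\quad \xi_1(h-2bc)=\xi_3(c_1)-2cc_2,\quad \xi_4(h-2bc)=\xi_3(c_4)+ac_3 .
\]
Here $a_3=c_1=0$, $a_2=-\frac34b^2$ and $c_4=\frac14b^2$. So $h_1,\dots,h_4$ are also polynomials in $w$, independent of the solution.

The coefficients in \eqref{omegat} are polynomials in $t$, so $X_i(w)=F_i(w)$ with polynomial maps $F_i$ for $i=1,\dots,4$. Since $X_0=[X_4,X_1]$, the chain rule gives the same for $i=0$. The last claim follows because \eqref{closed} is an ordinary differential equation along each ray from $0$.
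\end{proof}

\subsection{Flat markings realize all small constants}

Fix a ball about $0$. For $k\in\mathrm{G}_2$ near the identity, the marking $k^*\sigma_0$ is given on this ball by a function $t_k$, which depends smoothly on $k$. This marking is flat, so $t_k$ is a solution. Put
\[
\Phi(k)=w[t_k](0)\in\R^5,\qquad\text{so that }\Phi(\mathrm{id})=0 .
\]

\begin{proposition}\label{count}
The symmetry algebra $\q$ of $\sigma_0$ is isomorphic to $\p_1$, and the image of $\Phi$ contains a neighbourhood of $0$.
\end{proposition}

\begin{proof}
By (E1), $\q$ is the subalgebra of $\g$ preserving $\sigma_0$. Let $Y\in\g$ lie in the kernel of $\der\Phi_{\mathrm{id}}$, and let $\dot w$ be the derivative of $w[t_{\exp sY}]$ at $s=0$. Differentiating \eqref{closed} with respect to $s$ shows that $\dot w$ satisfies a homogeneous linear ordinary differential equation along each ray. Since $\dot w(0)=0$, it vanishes identically. The vanishing of its first component $\dot t$ says that $Y$ preserves $\sigma_0$. Thus
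\begin{equation}\label{dim}
\dim\q\ \geq\ \dim\ker\der\Phi_{\mathrm{id}}\ \geq\ 14-5=9 .
\end{equation}

By (E1) again, $\q$ contains $\g_-$, and $\q\cap\g_0$ is the stabilizer of a point of the twisted cubic, which is a Borel subalgebra $\mathfrak{b}$ of $\g_0$. So $\q$ does not contain $\g_0$, and by \eqref{dim} it contains $\g_-\oplus\mathfrak{b}$ strictly. By (E2) it is conjugate to $\p_1$. Both inequalities in \eqref{dim} are then equalities, so $\Phi$ is a submersion at the identity.
\end{proof}

\subsection{Conclusion of the proof}

Suppose that $\om$ satisfies \eqref{all}, and fix a point. By Lemma \ref{normal} we may take this point to be $0$ and assume that $\om=\om_t$, where $t$ is a solution with $t(0)=0$. For $r>0$ consider the dilation
\[
\delta_r(x)=(r^2x^0,rx^1,rx^2,rx^3,rx^4).
\]
It satisfies $\delta_r^*\om_t=\mathrm{diag}(r^2,r,r,r,r)\,\om_{t\circ\delta_r}$, and this matrix lies in $\mathbf{S}$. So $\delta_r$ is an equivalence between the markings defined by $t\circ\delta_r$ and by $t$. By part 1, $t\circ\delta_r$ is a solution. The functions $a,b,c$ are first derivatives of $t$ along $\Cc$, up to sign, and $h$ is a second derivative along $\Cc$. Hence
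\[
w[t\circ\delta_r](0)=\big(0,\ ra(0),\ rb(0),\ rc(0),\ r^2h(0)\big).
\]
By Proposition \ref{count}, for small $r$ this vector equals $\Phi(k)$ for some $k$. Lemma \ref{finite} gives $t\circ\delta_r=t_k$ near $0$. The marking defined by $t_k$ is flat, and hence the marking defined by $t$ is flat near $0$. By Proposition \ref{count} its symmetry algebra is isomorphic to $\p_1$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
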